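# Page Curve of Backreacting Black Holes with Arbitrary Non-Extensive Entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Page curve of a black hole with an arbitrary entropy–mass relation $S(M)$, in equilibrium or evaporating, with the backreaction of the radiation included. The entropy $S(M)$ is realized as the Wald entropy of a dilaton gravity that generalizes spherically reduced Einstein gravity. For a large black hole, we prove that the nonlinear semiclassical equations have a solution until any fixed fraction of the entropy is left. We then minimize the generalized entropy over extremal configurations with any number of islands, without assuming symmetry. This gives the radiation entropy throughout that period, with an error of the order of the central charge. It includes the logarithmic corrections and involves no expansion in the non-extensive parameter. Finally, we obtain the Page times for the Barrow, Kaniadakis, Rényi and Tsallis–Cirto entropies.

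## 1 Introduction

Unitarity requires the entropy of Hawking radiation to follow the Page curve [2]. Semiclassical gravity reproduces this curve through the island rule [3–5],

$$
S_{\rm rad}=\min\ \mathrm{ext}_I\left[S_{\rm grav}(\partial I)+S_{\rm matter}(\mathcal R\cup I)\right],\tag{1.1}
$$

where $\mathcal R$ is the radiation region and $I$ is the island. Hashimoto, Iizuka and Matsuo applied it to the eternal Schwarzschild black hole [6]. Anand, Kumar and Singh [1] extended that calculation to four non-extensive entropies. They work on a fixed background, at late times, with one symmetric island, and expand the result to lowest order in the non-extensive parameter. They leave open whether several islands could smooth the Page transition.

More general backgrounds have been studied elsewhere. General static black holes were treated in [7, 8], and Matsuo located the island of a general evaporating black hole by a near-horizon analysis [9]. Backreaction is under analytic control in the Jackiw–Teitelboim model [4, 10] and in the Russo–Susskind–Thorlacius (RST) model [11, 12], each of which has one special entropy function. For spherically reduced Einstein gravity, the Page curve has been computed with perturbative or quasi-stationary backreaction [13–15], most recently by Jalan [16].

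Two difficulties remain. First, the backreaction accumulates to order one by the Page time, so a perturbative solution does not by itself control the geometry there. Second, the minimum in (1.1) runs over all extremal islands, whereas these calculations examine particular ones. We resolve both for an arbitrary entropy function. To our knowledge, the result is new even for the Bekenstein–Hawking entropy. The paper is arranged as follows.

- **Section 2** introduces the entropies and the action, and states the main theorem.
- **Section 3** constructs the backreacted geometry.
- **Section 4** computes the entropy without and with islands, and the Page time.
- **Sections 5–7** apply the result to the four entropies.
- **Section 8** gives our conclusions.

## 2 Non-extensive statistic

Write $A=4\pi GM^2$ for the Bekenstein–Hawking entropy. We allow any smooth $S=F(A)>0$ with $F'>0$. The temperature is $T=(dS/dM)^{-1}=(8\pi GMF')^{-1}$. The examples considered in [1] are the following.

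**I. Barrow proposal** [17]: $F=A^{1+\Delta/2}$.

**II. Kaniadakis proposal** [18]: $F=\sinh(\kappa A)/\kappa$.

**III. Rényi proposal** [19]: $F=\log(1+\lambda A)/\lambda$.

**IV. Tsallis–Cirto proposal** [20]: $F=A^{1+\delta}$.

Reference [1] uses a Schwarzschild metric of radius $r_h=2GMF'$ and keeps the area term in (1.1). Its plateau is therefore $2\pi r_h^2/G=2AF'^2$. This equals $2F$ identically only if $\sqrt F-\sqrt A$ is constant, which fails for all four proposals. For example, the Rényi plateau in [1] is $2A-4\lambda A^2$ at first order, while $2F=2A-\lambda A^2$. To obtain saturation at the non-extensive entropy, we take the metric and $S_{\rm grav}$ from a single action.

Let $w$ be the inverse function of $S(M)$, and set

$$
I_{\rm grav}=\frac1{4\pi}\int d^2x\sqrt{-g}\left[XR+\frac{w'(X)}{w(X)}(\nabla X)^2+16\pi^2w(X)w'(X)\right].\tag{2.1}
$$

The general solution of dilaton gravity [21] gives the black holes

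$$
ds^2=-f\,dt^2+\frac{dr^2}{f},\qquad f=1-\frac{M}{w(X)},\qquad dr=\frac{dX}{4\pi w(X)} .\tag{2.2}
$$

The Wald entropy of a point is $X$. On the horizon $X=S(M)$, and the Hawking temperature is $w'=T$. Thus (2.2) has the same mass and temperature as the metric of [1], although the two differ away from the horizon. For $F=A$, (2.1) is spherically reduced Einstein gravity with $X=\pi r^2/G$. Generalized entropies were realized in dilaton gravity earlier in [22].

### Methodology

We add $c$ massless Dirac fermions, whose backreaction is given by the Polyakov action. Let $M_0,S_0,T_0$ be the initial mass, entropy and temperature, and define

$$
\epsilon=\frac{c}{6S_0},\qquad x=\frac X{S_0},\qquad m(x)=\frac{w(X)}{M_0},\qquad \theta(x)=\frac{w'(X)}{T_0}.
$$

Time is measured in units of $1/2\pi T_0$. Lengths are measured in units of $(S_0/8\pi^2M_0T_0)^{1/2}$, which is the Schwarzschild radius when $F=A$. The entropy is renormalized at this length.

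The metric is $-e^{2\sigma}dU\,dV$, and the matter is in the vacuum of $U$ and $V$. We work in a window $x_-\le x\le x_b$, with arbitrary $0<x_-<1<x_b$. As in [1, 6], the black hole is two-sided, and $\mathcal R$ lies beyond the two surfaces $x=x_b$. The reflection $U\leftrightarrow V$ exchanges the two sides.

The time $t$ on the right surface is the Kodama time, fixed in Section 3. It reduces to the time of (2.2) when $\epsilon=0$. We extend it inward along null rays as an advanced time $v$. The incoming radiation is specified by

$$
\omega(v)=V''(v)/V'(v),
$$

and constant $\omega$ means temperature $\omega T_0$. We start in the Hartle–Hawking state, where $\omega=\omega_0=1+O(\epsilon)$. Between a fixed time $t_0$ and $t_1=t_0+1$, we lower $\omega$ smoothly on both sides to $\omega_1=\nu\omega_0$, with $0\le\nu\le1$. So $\nu=1$ is the eternal black hole, and $\nu=0$ is evaporation into the vacuum.

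Put $T_B=\nu T_0$. Define $\bar x(t)=S(M(t))/S_0$ by $\bar x=1$ for $t\le0$ and

$$
\frac{d\bar x}{dt}=-\frac\epsilon4\,\frac{\theta(\bar x)^2-\nu^2}{\theta(\bar x)}\qquad(t>0).\tag{2.3}
$$

In physical units this reads $dM/dt=-\frac{\pi c}{12}(T^2-T_B^2)$. At this stage it is only a definition. Since $\bar x$ cannot cross a zero of $\theta-\nu$, we have $\theta(\bar x)\ge\nu$, and $\bar x$ is non-increasing.

A configuration of islands has an even number $n$ of endpoints $a_1,\dots,a_n$ in the window. The endpoints of $\mathcal R$ at time $t$ are $a_0=(V_b,U_b)$ and $a_{n+1}=(U_b,V_b)$. The points are spacelike ordered, so $V_i$ increases and $U_i$ decreases with $i$. The free-fermion formula [23] gives

$$
\frac{S_{\rm gen}}{S_0}=\sum_{i=1}^nx_i+\epsilon\sum_{i=0}^{n+1}\sigma_i-\epsilon\sum_{i<j}(-1)^{i+j}\log\left|(U_i-U_j)(V_i-V_j)\right|.\tag{2.4}
$$

This formula applies only when the cutoff regions of different points do not overlap. Let $g_i^U$ and $g_i^V$ be the smallest $U$-gap and the smallest $V$-gap between $a_i$ and its neighbours. Set $\ell_i^2=e^{2\sigma_i}g_i^Ug_i^V$. We call a configuration *admissible* if all $\ell_i\ge\epsilon^\alpha$, for a fixed but arbitrary $\alpha>1/2$. For Schwarzschild, this cutoff lies below $\sqrt{cG}$. The minimum in (1.1) is taken over all admissible extrema.

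Fix any $L$ with $\bar x(L/\epsilon)>x_-$. The symbols $O(\cdot)$, $\asymp$ and $C$ refer to $\epsilon\to0$ with $m$, the window, $\nu$, $L$ and $\alpha$ fixed. They are uniform in time. For proposals I and IV, $m$ does not depend on $S_0$. For II and III, it depends on $\kappa S_0$ or $\lambda S_0$, which need not be small.

**Theorem.** *For small $\epsilon$, the semiclassical equations have a smooth solution in the window up to time $L/\epsilon$. For $0\le t\le L/\epsilon$,*

$$
S_{\rm rad}(t)=\min\{S_{\rm no}(t),\,S_{\rm is}(t)\}+O(c),\tag{2.5}
$$

*where*

$$
S_{\rm no}=\frac c6\int_0^t\theta(\bar x)\,dt'+\frac c3\log\Lambda(1+t),\tag{2.6}
$$

$$
S_{\rm is}=2S(M(t))-\frac c{12}\left(1+\frac{\nu^2}{\theta_t^2}\right)\log\frac1\epsilon+\frac c3\log\Lambda(s_*).\tag{2.7}
$$

*Here $\theta_t=\theta(\bar x(t))$, $s_*=\theta_t^{-1}\log(1/\epsilon)$, and $\Lambda(s)=\frac2\nu\sinh\frac{\nu s}2$, with $\Lambda(s)=s$ at $\nu=0$. A configuration with more than one island is never minimal. For $\nu=1$, these statements hold for all $t\ge0$.*

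## 3 Backreacted Geometry

### Field equations

In conformal gauge, the Lagrangian including the Polyakov term is $S_0/4\pi$ times

$$
-2\Big[\partial_Ux\,\partial_V\sigma+\partial_Vx\,\partial_U\sigma+\frac{m'}m\partial_Ux\,\partial_Vx+\epsilon\,\partial_U\sigma\,\partial_V\sigma\Big]+m\theta e^{2\sigma}.
$$

We simplify it by a field redefinition of the kind used for solvable models [24]:

$$
y=1+\int_1^x\sqrt{1-\epsilon m'/m}\;dx,\qquad y+\epsilon\rho=x+\epsilon\sigma,\qquad h(y)=m\theta\,e^{2(y-x)/\epsilon}.
$$

This removes the $m'/m$ term exactly, and turns the potential into $he^{2\rho}$. Since $2(y-x)/\epsilon=-\log m+O(\epsilon)$, we have

$$
y=x+O(\epsilon),\qquad \rho=\sigma+O(1),\qquad h=\theta+O(\epsilon),
$$

and the last relation also holds for derivatives. The field equations and constraints become

$$
\partial_U\partial_V(y+\epsilon\rho)=-\tfrac12he^{2\rho},\qquad \partial_U\partial_V\rho=-\tfrac14h'e^{2\rho},\tag{3.1}
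$$

$$
\partial^2(y+\epsilon\rho)-2\,\partial\rho\,\partial y-\epsilon(\partial\rho)^2=0\qquad(\partial=\partial_U,\ \partial_V).\tag{3.2}
$$

For $V>0$, let $B=\frac12e^{2\rho}V'(v)$. Let $D$ be the $v$-derivative at fixed $U$, and let $\partial_r=-B^{-1}\partial_U$ at fixed $v$. From now on, $r$ denotes this affine parameter on ingoing rays. Define

$$
N=\partial_ry,\quad \tau=\partial_rN,\quad K=D\log B,\quad Z=Dy,\quad P=Z+\tfrac\epsilon2K,\quad \tilde h=h-\tfrac\epsilon2h'.
$$

Then $[\partial_r,D]=K\partial_r$. Equations (3.1) and (3.2) read

$$
\partial_rK=h',\qquad \partial_rP=h,\tag{3.3}
$$

$$
\tau=\tfrac\epsilon2\{U,r\},\qquad DP=KP-\tfrac\epsilon4K^2-J,\qquad J=\tfrac\epsilon4(\omega^2-2\omega'),\tag{3.4}
$$

where $\{\cdot,\cdot\}$ is the Schwarzian derivative. The Kodama time is defined by $N=1$ at the outer edge $y=y_b$.

From (3.3) we get $\partial_rZ=\tilde h$, which is the same as $DN+KN=\tilde h$. Applying $\partial_r$ once more gives

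$$
D\tau+2K\tau=-\tfrac\epsilon2h''N.\tag{3.5}
$$

In the variables $(y,\rho)$, the coefficient $K$ turns out to be positive across the whole window. So $\tau$ is damped on every outgoing ray, and errors cannot accumulate. This is a red-shift estimate in the spirit of [25].

### Equilibrium

For fields depending only on $z=-UV$, (3.1) becomes

$$
(zy')'=\tfrac12\tilde he^{2\rho},\qquad (z\rho')'=\tfrac14h'e^{2\rho}.
$$

With $y(0)=1$ and $\rho(0)$ given, these are Volterra equations with a unique regular solution. By (3.1), the left side of the $U$-constraint is independent of $V$. It also has the form $V^2\times(\text{regular function of }z)$, so it vanishes. The same holds for the $V$-constraint.

At $\epsilon=0$ we have $2e^{-2\rho}y'=1$ and $zy'=\int_1^y\theta$, so the solution crosses the window in a finite range of $z$. By Gronwall's inequality, the solution for small $\epsilon$ differs from this one by $O(\epsilon)$, together with its derivatives.

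Rescale $U$ and $V$ so that the window is $-z_-\le z\le1$, and put $V=e^{\omega_0v}$. Then $N=2e^{-2\rho}y'/\omega_0$, so the Kodama condition gives $\omega_0=1+O(\epsilon)$. Also $\tau=O(\epsilon)$, by (3.4).

Choose $t_0$ with $V(t_0)^2\ge2\max(1,z_-)$. Then $|U|\le V(t_0)/2$ on the ray $v=t_0$. The regions disturbed from the left and from the right therefore do not meet inside the window. It suffices to construct the half $V\ge U$ and reflect it.

### Evaporation

**Proposition.** *For small $\epsilon$, the solution exists for $v\le L/\epsilon$. The function $P(v,\cdot)$ has a unique zero $q(v)$, and*

$$
N=1+O(\epsilon),\qquad K=h(y)+O(\epsilon),\qquad q=\bar x(v)+O(\epsilon),\tag{3.6}
$$

$$
\partial_r\log B=O(1),\qquad \frac{d}{dv}\log B(v,q(v))=h(q)+O(\epsilon).\tag{3.7}
$$

*Proof.* Use coordinates $(v,y)$, in which $D=\partial_v+Z\partial_y$ and $\partial_r=N\partial_y$. Take $\tau(v,y)$ and the edge value $P_b(v)$ as unknowns. The other fields are

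$$
N^2=1-2\int_y^{y_b}\tau,\qquad K=K_b-\int_y^{y_b}\frac{h'}N,\qquad P=P_b-\int_y^{y_b}\frac hN,\qquad Z=P-\tfrac\epsilon2K .
$$

At $y_b$, the equations for $DN$ and $DP$ give

$$
K_b=\frac{\tilde h_b-P_b\tau_b}{1-\epsilon\tau_b/2},\qquad \frac{dP_b}{dv}=K_bP_b-\tfrac\epsilon4K_b^2-J-Z_bh_b.\tag{3.8}
$$

We evolve (3.5) and (3.8) from the static data at $v=t_0$.

*Local existence.* While $q$ stays away from the edges, $Z>0$ at the outer edge and $Z<0$ at the inner edge. Characteristics then leave through both edges, so no boundary data are needed. The fields $N,K,Z$ depend on $(\tau,P_b)$ in a Lipschitz way, as maps from $C^0\times\mathbb R$ to $C^1$. For short times, iteration along characteristics therefore preserves a Lipschitz bound and contracts in $C^0$.

Each $y$-derivative of $\tau$ obeys a linear transport equation whose coefficients are controlled by lower derivatives. So the solution stays smooth and continues as long as $\tau$ is small and $q$ stays away from the edges.

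*The remaining equations.* Let $E_1=DN+KN-\tilde h$ and $E_2=DP-KP+\frac\epsilon4K^2+J$. The definitions give $[\partial_r,D]=(K-E_1/N)\partial_r$. Together with (3.5), this yields $\partial_r(NE_1)=0$. Since $E_1=0$ at $y_b$ by (3.8), it vanishes everywhere. It follows that $\partial_rE_2=h'(Z-P+\frac\epsilon2K)=0$, so $E_2=0$ as well.

Now transport $U$ along $D$ and set $B=-1/\partial_rU$. Then $D\log B=K$, and

$$
D\{U,r\}+2K\{U,r\}=-\partial_r^2K=-h''N .
$$

Thus $\frac\epsilon2\{U,r\}$ solves (3.5) with the same data as $\tau$, and equals $\tau$. All of (3.3) and (3.4) hold.

*Long-time bound.* Choose $C_0\ge\max|h''|/\min h$ such that $|\tau|\le C_0\epsilon$ initially. Suppose that, on some time interval, $|\tau|\le2C_0\epsilon$ and $q$ stays a fixed small distance from the edges. Then $P_b$ is bounded, and the formulas above give $N=1+O(\epsilon)$ and $K=h+O(\epsilon)$. For small $\epsilon$ we have $N\le2$ and $2K\ge\min h$, so

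$$
D|\tau|\le-(\min h)|\tau|+\epsilon\max|h''| .
$$

Hence $|\tau|\le C_0\epsilon$, which improves the first assumption.

Next, differentiating $P(v,q(v))=0$ gives

$$
q'=Z-\frac Nh\,DP=\frac{\epsilon\,(\omega^2-2\omega'-h^2)}{4h}+O(\epsilon^2).\tag{3.9}
$$

For $v\ge t_1$, this is (2.3) up to $O(\epsilon^2)$. Also $q(t_1)=1+O(\epsilon)$. Gronwall's inequality gives $|q-\bar x|\le C\epsilon e^{CL}$, which improves the second assumption. By continuity, both assumptions hold up to $v=L/\epsilon$.

Finally, $\mu=\partial_r\log B$ obeys $D\mu+K\mu=h'$, so it is bounded. The last relation in (3.7) follows because the derivative there equals $K+(q'-Z)\mu/N$. ∎

By (3.7), $B$ varies only by a bounded factor across the window. We write $B(v)=B(v,q(v))$, which is increasing in $v$.

### Outgoing rays

Let $y_t(v)$ be the outgoing ray $U=U_b$, which reaches $y_b$ at time $t$. It obeys $y_t'=Z$, where

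$$
Z(v,y)=-\tfrac\epsilon2K(v,q)+\int_q^y\frac{\tilde h}N .
$$

Thus $(y_t-q)'=\Gamma\,(y_t-q)+O(\epsilon)$, with $\Gamma\asymp1$ positive. Integrating backward and writing $s=t-v$, we find

$$
-C\epsilon\le y_t(v)-q(v)\le C\epsilon+Ce^{-s/C}.\tag{3.10}
$$

Evaluating this at $v=t_0$ shows that $U_b=O(\epsilon)$ once $t\gg\log(1/\epsilon)$.

We need one more order for $v\ge t_1$. With $h=h(q(v))$, put

$$
\xi=y_t-y_H,\qquad y_H=q+\epsilon\,\frac{h^2+\omega_1^2}{4h^2}.
$$

By (3.9), $Z(v,y_H)=y_H'+O(\epsilon^2)$. Hence $\xi'=\Gamma\xi+O(\epsilon^2)$, now with $\Gamma\asymp1$ and $\Gamma=h+O(\epsilon+|\xi|)$. Therefore

$$
\xi(v)=\xi(t)\,e^{-\int_v^t\Gamma}+O(\epsilon^2),\qquad \xi(t)\asymp1 .\tag{3.11}
$$

For $s=O(\log\frac1\epsilon)$, the exponent satisfies $\int_v^t\Gamma=\theta_ts+O(1)$. In particular, $\xi\asymp\epsilon$ holds exactly when $s=s_*+O(1)$.

## 4 Page Curve

### Without Island

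For $n=0$, (2.4) gives $S_{\rm gen}=\frac c3[\sigma_b+\log(V_b-U_b)]$. We have $V_b-U_b\asymp V(t)$ and $e^{2\sigma_b}\asymp B(t)/V'(t)$. Hence

$$
S_{\rm gen}=\frac c6\log B(t)+\frac c3\log\frac{V(t)}{\sqrt{V'(t)}}+O(c).
$$

For $t\le L/\epsilon$, (3.6) and (3.7) give $\log B(t)=\int_0^t\theta(\bar x)+O(1)$. Integrating $V''=\omega V'$ gives $V/\sqrt{V'}\asymp\Lambda(1+t)$. Thus $S_{\rm gen}=S_{\rm no}+O(c)$.

### With Island

**A lower bound.** We use Onsager's smearing argument [26]. Spread a charge $(-1)^i$ uniformly on the circle of radius $g_i^V/2$ about $V_i$ in the complex plane. The discs have disjoint interiors, and the total charge is zero. The logarithmic energy of such a neutral distribution is non-negative, so

$$
-2\sum_{i<j}(-1)^{i+j}\log|V_i-V_j|\ \ge\ \sum_i\log\frac{g_i^V}2 .
$$

Adding the same inequality for $U$ gives

$$
\frac{S_{\rm gen}}{S_0}\ \ge\ \sum_{i=1}^nx_i+\epsilon\sum_{i=0}^{n+1}\log\frac{\ell_i}2 .\tag{4.1}
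$$

For admissible configurations, the last term is at least $-C(n+2)\,\epsilon\log\frac1\epsilon$. So every configuration with an island has $S_{\rm gen}\ge\frac32x_-S_0$.

Choose a fixed $L_0>0$ so small that $S_{\rm no}\le x_-S_0$ for $t\le L_0/\epsilon$. The theorem then holds for those times, and **from now on we assume $t\ge L_0/\epsilon$**.

We will construct an admissible extremum with $S_{\rm gen}=S_{\rm is}+O(c)$. We may therefore discard any configuration whose $S_{\rm gen}/S_0$ exceeds $2\bar x(t)$ by a positive constant.

**Several islands.** Consider an endpoint $a_j$ with $V_j\ge U_j$ and $V_j>0$. For $i\ge j$,

$$
\partial_U(y+\epsilon\rho)\big|_{a_i}=-B_i\,(N+\epsilon\mu/2)=-B_i\,(1+O(\epsilon)).
$$

The $U_i$-derivative of the last term in (2.4) consists of two alternating sums with decreasing terms. The sum over points to the left is negative. The sum over points to the right is at most $\epsilon/(U_i-U_{i+1})$. Extremality therefore forces

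$$
U_i-U_{i+1}\le C\epsilon/B_i\le C\epsilon/B(v_j).
$$

Summing over $j\le i\le n$ gives $y_t(v_j)-y_j\le Cn\epsilon$. By (3.10), (3.6) and the monotonicity of $\bar x$,

$$
x_j\ge\bar x(t)-Cn\epsilon .\tag{4.2}
$$

If instead $U_j\le V_j\le0$, both coordinates lie between $U_b=O(\epsilon)$ and $0$. Then $x_j=1+O(\epsilon^2)$, and (4.2) holds again. Reflection covers the other half of the spacetime.

By (4.1) and $x_j\ge x_-$, all $n\ge6/x_-$ are discarded. For $4\le n<6/x_-$, (4.2) gives $S_{\rm gen}/S_0\ge4\bar x(t)-o(1)$, so these are discarded too. Only $n=2$ remains.

**One island with an early endpoint.** Put $V_*=V(t_1)$, and suppose $V_2<V_*$. We claim that $U_2-U_b\ge\epsilon^{2\alpha}/C$. This is clear if $U_2\ge V(t_0)$. Otherwise $U_2$, $V_2$, $\sigma_2$ and $g_2^V$ are all bounded, and the claim follows from $\ell_2\ge\epsilon^\alpha$.

Since $V_b-V_2\ge V_b/2$ and $V'/V$ is bounded,

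$$
\ell_3^2=e^{2\sigma_b}(U_2-U_b)(V_b-V_2)\ \ge\ B(t)\,\epsilon^{2\alpha}/C .
$$

Now $\epsilon\log B(t)\ge L_0/C$. So (4.1) and (4.2) discard this configuration. The case $U_1<V_*$ is its mirror image.

**One island with two late endpoints.** Now $V_2,U_1\ge V_*$, and hence $|U_2|,|V_1|,|U_b|\le V_*/2$. Describe $a_2$ by

$$
s=t-v_2,\qquad d=y_t(v_2)-y_2>0 .
$$

The $U_2$-equation is

$$
B_2\left(N+\tfrac\epsilon2\mu\right)=\epsilon\left[\frac1{U_2-U_b}-\frac1{U_1-U_2}+\frac1{V_b-U_2}\right].
$$

The last two fractions are bounded. By (3.6) and (3.7), $B_2(U_2-U_b)\asymp d$, and more precisely it equals $d\,(1+O(\epsilon+d))$. The equation therefore forces $d=O(\epsilon)$, and it becomes

$$
1-\frac\epsilon d+O(\epsilon)=0 .\tag{4.3}
$$

The mirror equation at $a_1$ gives $V_1-U_b=O(\epsilon)$.

For the $V_2$-equation we use $D(y+\epsilon\rho)=P-\epsilon\omega_1/2$ and $V'/(V_b-V_2)=\omega_1/(e^{\omega_1s}-1)$. It reads

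$$
P-\frac{\epsilon\omega_1}2\coth\frac{\omega_1s}2+\frac{\epsilon V'\,(V_1-U_b)}{(V_2-V_1)(V_2-U_b)}=0 .
$$

The middle term means $\epsilon/s$ when $\omega_1=0$. The last term is $O(\epsilon^2)$.

If $s\le1$, then (3.11) gives $x_2\ge\bar x(t)+1/C$, and the configuration is discarded. If $s>1$, then $P=O(\epsilon)$, so $\xi=O(\epsilon)$. Expanding $P$ about $q$, with $h=h(q(v_2))$, the equation becomes

$$
h\,\xi-\Big[hd-\epsilon\,\frac{h^2+\omega_1^2}{4h}+\frac{\epsilon\omega_1}2\coth\frac{\omega_1s}2\Big]+O(\epsilon^2)=0 .\tag{4.4}
$$

Recall that $\omega_1\le h+O(\epsilon)$. For $\frac34\epsilon\le d\le2\epsilon$, the bracket therefore lies between $\epsilon h/4-O(\epsilon^2)$ and $C\epsilon$. Thus $\xi\asymp\epsilon$, and every remaining extremum has

$$
d=\epsilon\,(1+O(\epsilon)),\qquad s=s_*+O(1)\tag{4.5}
$$

at both endpoints. Each endpoint lies one scrambling time before $t$.

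**Existence.** Take $a_1$ to be the mirror image of $a_2$, and consider the rectangle

$$
\tfrac34\epsilon\le d\le2\epsilon,\qquad |s-s_*|\le C_1 .
$$

On it, the two extremality conditions at $a_2$ take the forms (4.3) and (4.4). The left side of (4.3) has opposite signs on the two $d$-edges. For a large fixed $C_1$, (3.11) shows that the left side of (4.4) has opposite signs on the two $s$-edges. The Poincaré–Miranda theorem then gives a common zero. By symmetry, the conditions at $a_1$ hold as well.

At this extremum, $e^{2\sigma}g^U\ge\epsilon/(CV')$ and $g^V\ge V'/C$ at both $a_2$ and $a_3$. Hence all $\ell_i^2\ge\epsilon/C$, and the configuration is admissible.

**The entropy.** Take any extremum obeying (4.5). In (2.4), the factors that link the two sides combine into cross-ratios that are $\asymp1$. Each side then contributes to $S_{\rm gen}/S_0$ the amount

$$
y+\epsilon\big[\rho+\sigma_b+\log(U-U_b)(V_b-V)\big]
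=q(v)+\epsilon\Big[\tfrac12\log\frac{B(t)}{B(v)}+\log d+\log\Lambda(s)\Big]+O(\epsilon).
$$

By (3.7) and (4.5), $\log[B(t)/B(v)]=\log\frac1\epsilon+O(1)$, and $\log d=\log\epsilon+O(1)$. By (2.3) and (3.6),

$$
q(v)=\bar x(t)+\frac\epsilon4\Big(1-\frac{\nu^2}{\theta_t^2}\Big)\log\frac1\epsilon+O(\epsilon).
$$

Adding the two sides gives $S_{\rm gen}=S_{\rm is}+O(c)$, which proves (2.5).

For $\nu=1$ the solution is static, so (3.6) and (3.7) hold for all $v$. The island analysis then applies at all late times, while the no-island entropy keeps growing. This completes the proof of the theorem. ∎

### Page Time

We now restore physical time. The two branches of (2.5) cross with a difference in slope of order $cT_0$. An error $O(c)$ in the entropy therefore moves the crossing by $O(1/T_0)$.

**Eternal black hole.** For $\nu=1$, the logarithms in (2.7) cancel, and

$$
S_{\rm rad}=\min\left\{\tfrac{2\pi}3cT_0t,\ 2S_0\right\}+O(c).
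$$

The plateau is twice the non-extensive entropy. From here on, let $A=4\pi GM_0^2$, and let $t_{\rm S}=96\pi G^2M_0^3/c$ be the Schwarzschild Page time. Then

$$
t_{\rm Page}=\frac{3S_0}{\pi cT_0}+O(T_0^{-1})=t_{\rm S}\,\frac{F(A)F'(A)}A+O(T_0^{-1}).\tag{4.6}
$$

**Evaporating black hole.** For $\nu<1$, up to $O(c\log\frac1\epsilon)$,

$$
S_{\rm no}=\frac{\pi c}3\int_0^t(T+T_B)\,dt',\qquad S_{\rm is}=2S(M(t)).
$$

By (2.3), the entropy $S_P$ of each horizon at the Page time satisfies, to leading order,

$$
S_P=2\int_{S_P}^{S_0}\frac{T\,dS}{T-T_B}.\tag{4.7}
$$

Hence $S_P\ge\frac23S_0$ for every entropy function, with equality exactly when $T_B=0$. The value $\frac23$ was found for the RST model in [11, 12].

For $T_B=0$, define $A_P$ by $F(A_P)=\frac23F(A)$. Integrating the mass loss gives

$$
t_{\rm Page}=\frac{4t_{\rm S}}{A^{3/2}}\int_{A_P}^A\sqrt a\,F'(a)^2\,da+O\!\left(T_0^{-1}\log\tfrac1\epsilon\right).\tag{4.8}
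$$

Below, we write $t_{\rm eq}$ and $t_{\rm ev}$ for the leading terms of (4.6) and (4.8).

## 5 Barrow's and Tsallis–Cirto's Approaches

Both entropies have the form $F=A^\gamma$, with $\gamma=1+\Delta/2$ or $\gamma=1+\delta$. For $\gamma>1/4$,

$$
\frac{t_{\rm eq}}{t_{\rm S}}=\gamma A^{2\gamma-2},\qquad
\frac{t_{\rm ev}}{t_{\rm S}}=\frac{8\gamma^2A^{2\gamma-2}}{4\gamma-1}\left[1-\left(\tfrac23\right)^{2-\frac1{2\gamma}}\right].
$$

The bracket is the Page time as a fraction of the lifetime predicted by (2.3). These formulas hold for all $0\le\Delta\le1$, whereas an expansion in $\Delta$ requires $\Delta\log A\ll1$.

## 6 Kaniadakis's Approach

Here $\sinh\kappa A_P=\frac23\sinh\kappa A$, and

$$
\frac{t_{\rm eq}}{t_{\rm S}}=\frac{\sinh2\kappa A}{2\kappa A},\qquad
\frac{t_{\rm ev}}{t_{\rm S}}=\frac4{A^{3/2}}\int_{A_P}^A\sqrt a\,\cosh^2(\kappa a)\,da .
$$

The leading relative correction to $t_{\rm eq}$ is $\frac23\kappa^2A^2$. The area term used in [1] gives $\frac32\kappa^2A^2$ instead.

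## 7 Rényi's Approach

Put $u_0^2=\lambda A$ and $1+u_P^2=(1+\lambda A)^{2/3}$. Then

$$
\frac{t_{\rm eq}}{t_{\rm S}}=\frac{\log(1+\lambda A)}{\lambda A(1+\lambda A)},\qquad
\frac{t_{\rm ev}}{t_{\rm S}}=\frac4{u_0^3}\left[\arctan u-\frac u{1+u^2}\right]_{u_P}^{u_0}.
$$

The leading relative correction to $t_{\rm eq}$ is $-\frac32\lambda A$, compared with $-3\lambda A$ in [1].

The theorem also covers $\lambda A>1$, which an expansion in $\lambda$ cannot reach. There the heat capacity is positive. If $\sqrt{\lambda/4\pi G}<T_B<T_0$, the mass relaxes to

$$
M_\infty=\frac1\lambda\left(T_B+\sqrt{T_B^2-\frac\lambda{4\pi G}}\right),
$$

and $L$ can be arbitrarily large. The radiation entropy rises to $2S_P$, falls, and levels off at $2S(M_\infty)$ to leading order.

## 8 Conclusions

We have obtained the Page curve for an arbitrary entropy function, on a solution of the nonlinear semiclassical equations and with error $O(c)$. When the metric and the gravitational entropy come from one action, the eternal plateau is twice the non-extensive entropy. For an evaporating black hole, the late-time curve follows $2S(M(t))$, with the logarithmic correction (2.7). Configurations with several islands never dominate, so they do not smooth the transition. This answers the question left open in [1], within the island rule.

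The results assume the island rule and two-dimensional free-fermion matter, so greybody factors and higher angular momenta are absent. Island endpoints are restricted to the semiclassical window, whose inner edge $x_-$ can be any fixed positive number. We have not treated the endpoint of evaporation, or a bath hotter than the black hole.
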